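# Fröhlich Condensation in Longitudinally Pumped Bosonic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnon condensates are produced by longitudinal pumping, which creates bosons coherently and in pairs. Open quantum system descriptions of Fröhlich condensation have instead used single-boson pumping, and have relied on a factorization of correlations or on simulations of a few modes. We analyze the full Lindblad equation with a coherent pair pump, for any finite number of modes and with no factorization. We prove that phonon-assisted scattering into the ground mode saturates the parametric instability at every pump strength. Every steady state obeys linear inequalities that force condensation, whatever the correlations. For weak scattering, these inequalities give the exact threshold and fix the macroscopic occupations up to a bounded number of bosons. The condensate number nevertheless keeps macroscopic fluctuations. For strong pumping, it becomes sharp and grows as the square root of the pump power with an explicit coefficient, while the other unpumped modes reach Bose-Einstein occupations.

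---

Bose-Einstein condensation rests on a ceiling. In equilibrium the chemical potential cannot exceed the lowest frequency $\omega_0$, so an excited mode holds at most $1/(e^{\beta(\omega_k-\omega_0)}-1)$ bosons on average, and any surplus enters the ground mode. A pumped and damped system has no equilibrium distribution to supply this ceiling. Fröhlich argued that scattering off a heat bath supplies one dynamically [1], but his rate equation replaces $\langle n_kn_l\rangle$ by $\langle n_k\rangle\langle n_l\rangle$.

Here we ask what can be established without that replacement, for the kind of pump used in room-temperature magnon experiments [2]. Our starting point is the work of Xu *et al.* [3]. They derived a correlated Fröhlich equation from a magnon-phonon Lindbladian, and their three-mode simulations suggested that correlations can substantially weaken condensation. They left larger systems and longitudinal (two-boson) pumping open.

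Earlier derivations [4,5], the rigorous analysis of Fröhlich's closed equation [6], and studies of condensate statistics [7,8] all concern single-boson sources. The most complete of the latter replaces the total number by its mean [8], and a recent theory of driven condensates factorizes the occupations [9]. The theory of Bose selection identifies the macroscopically occupied modes of factorized or deterministic rate equations [10–12]. Parametric magnons are usually treated by mean-field and kinetic equations, in which nonlinear damping is a known saturation mechanism [13,14]. Exact steady states are available for pair-driven bosons stabilized by interactions [15], which is a different mechanism from the one below.

Like Ref. [3], we omit magnon-magnon interactions and take the Lindblad equation as the model. We do not attempt to fit an experiment. All results are proved in the Supplemental Material (SM).

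Consider unpumped modes $j=0,\dots,L$, with $\omega_0\le\omega_j$, and a resonant shell $p$ of $m\ge1$ pairs of opposite wave vectors at frequency $\omega_p>\omega_0$. The pump has frequency $2\omega_p$ and amplitude $h\ge0$. In the frame rotating at $\omega_p$,

$$
H=\sum_j(\omega_j-\omega_p)n_j+\mathrm ih\sum_{r=1}^m\left(c_{+r}^\dagger c_{-r}^\dagger-c_{+r}c_{-r}\right).\tag{1}
$$

We let $k,l$ run over the levels $0,\dots,L,p$. Level $k$ contains $d_k$ modes $c_{k\nu}$, with $d_j=1$ and $d_p=2m$. Its total occupation is $n_k$, and $N=\sum_kn_k$. With $\mathcal D[C]\rho=C\rho C^\dagger-\frac12\{C^\dagger C,\rho\}$, the dynamics is

$$
\dot\rho=\mathcal L\rho=-\mathrm i[H,\rho]+\sum_{k,\nu}\left(b_k\mathcal D[c_{k\nu}^\dagger]+(b_k+\kappa_k)\mathcal D[c_{k\nu}]\right)\rho+\sum_{k\ne l}\sum_{\nu,\nu'}\Lambda_{kl}\mathcal D[c_{k\nu}^\dagger c_{l\nu'}]\rho .\tag{2}
$$

In the notation of Ref. [3], $b_k=s_k+\varphi_k\ge0$ and $\kappa_k=\varphi_k(e^{\beta\omega_k}-1)>0$, where $s_k$ is an optional single-boson pump. The scattering rates are arbitrary apart from detailed balance, $\Lambda_{lk}=\Lambda_{kl}e^{\beta(\omega_k-\omega_l)}$, and $\Lambda_{kk}=0$. Thus all modes of the shell have the same rates and do not scatter into one another.

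At $h=0$, Eq. (2) gives the correlated Fröhlich equation of Ref. [3], and the Fock populations obey a closed classical master equation. For $h>0$ the pump couples populations to coherences, and this classical description is lost. Without scattering, the shell is unstable for $2h>\kappa_p$.

We introduce the absorption and emission rates of level $k$,

$$
B_k=b_k+\sum_l\Lambda_{kl}n_l,\qquad D_k=b_k+\kappa_k+\sum_l\Lambda_{lk}(n_l+d_l).\tag{3}
$$

Their sum is $\Omega_k=D_k+B_k$, and their difference is the net damping

$$
\Gamma_k=\gamma_k-\sum_lA_{kl}n_l,\qquad A_{kl}=\Lambda_{kl}-\Lambda_{lk},\qquad \gamma_k=\kappa_k+\sum_ld_l\Lambda_{lk}.\tag{4}
$$

Detailed balance gives $A_{0l}\ge0$. The pump amplifies $2m$ commuting quadratures $X_\nu$ of the shell and squeezes their conjugates $Y_\nu$. We write $S_+=|X|^2/2$ and $S_-=|Y|^2/2$, so that $n_p=S_++S_--m$. By a steady state we mean a solution of $\mathcal L\rho=0$ in which all moments of $N$ are finite.

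**Result 1.** *If $A_{0p}>0$, a steady state exists for every $h$, with $\langle e^{\theta N}\rangle<\infty$ for some $\theta>0$. Whether or not $A_{0p}>0$, every steady state satisfies*

$$
w_k\equiv\gamma_k-2h\delta_{kp}-\sum_lA_{kl}\langle n_l\rangle\ \ge\ 0\quad\text{for all }k,\tag{5}
$$

$$
\sum_kw_k\langle n_k\rangle+4h\langle S_-\rangle=2mh+\sum_kd_k\langle B_k\rangle .\tag{6}
$$

The clamping inequalities (5) say that the mean damping of each level is at least its gain. They contain no correlation functions. We obtain them from logarithmic observables, an idea familiar from invasion rates in stochastic ecology [16]. For the shell, the argument works because a pair has two commuting amplified quadratures, and the logarithm is subharmonic in two or more dimensions.

Condensation follows directly. Let $\mathcal W$ be a set of unpumped levels that contains $0$, and suppose that $A_{\min}=\min_{l\notin\mathcal W}A_{0l}>0$. Let $R$ be the largest of $0$ and the ratios $A_{jp}/A_{0j}$ with $j\notin\mathcal W$. The inequality $w_0\ge0$ reads $\sum_lA_{0l}\langle n_l\rangle\le\gamma_0$. Combining it with $w_p\ge0$ gives

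$$
\sum_{l\notin\mathcal W}\langle n_l\rangle\le\frac{\gamma_0}{A_{\min}},\qquad \sum_{j\in\mathcal W}A_{jp}\langle n_j\rangle\ge2h-\gamma_p-R\gamma_0 .\tag{7}
$$

The first bound is a ceiling that is independent of both $h$ and $s_k$. It therefore also covers the model of Ref. [3]. For $\mathcal W=\{0\}$ and $2h>\gamma_p+R\gamma_0$, we find

$$
\frac{\langle n_0\rangle}{\langle N\rangle}\ge1-\frac{A_{0p}}{A_{\min}}\,\frac{\gamma_0}{2h-\gamma_p-R\gamma_0}.\tag{8}
$$

This bound is uniform in the volume $V$ if the number of modes is $O(V)$, the $\kappa_k$ are bounded, all $\Lambda_{kl}=O(1/V)$, and $1/A_{\min}=O(V)$. For degenerate minima or a gapless band, one takes $\mathcal W$ to be a low-energy window.

The hypothesis $A_{0p}>0$ cannot simply be dropped. For a three-level ladder $p\leftrightarrow1\leftrightarrow0$ with $A_{01}>0$ and no direct channel, Eq. (5) requires $2h\le\gamma_p+A_{1p}\gamma_0/A_{01}$. No steady state exists at stronger pumping. From now on we assume $A_{0l}>0$ for all $l\ne0$.

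Sharp transitions appear in the macroscopic limit, where $\Lambda_{kl}=\varepsilon\lambda_{kl}$ and $\varepsilon\to0$ with everything else fixed. Put $a_{kl}=\lambda_{kl}-\lambda_{lk}$ and $q_k=\kappa_k-2h\delta_{kp}$, and define

$$
\mathcal Z=\{z\ge0:\ q-az\ge0,\ q\cdot z\le0\},\tag{9}
$$

$$
2h_c=\kappa_p+\max\left\{0,\ \max_{j\ne0}\frac{a_{jp}\kappa_0-a_{0p}\kappa_j}{a_{0j}}\right\}.\tag{10}
$$

**Result 2.** *The set $\mathcal Z$ is nonempty, and in every steady state the vector $\varepsilon\langle n\rangle$ lies within $O(\varepsilon)$ of it. In particular:*

- *For $2h<\kappa_p$, $\langle N\rangle=O(1)$.*
- *For $\kappa_p<2h<2h_c$, the excited unpumped modes together hold of order $1/\varepsilon$ bosons.*
- *For $h>h_c$,*

$$
\langle n_0\rangle=\frac{2h-\kappa_p}{A_{0p}}+O(1),\qquad\langle n_p\rangle=\frac{\kappa_0}{A_{0p}}+O(1),\qquad\langle n_j\rangle=O(1)\quad(j\ne0).\tag{11}
$$

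Since $a$ is antisymmetric, Eq. (9) is the selection criterion of Vorberg, Ketzmerick and Eckardt [12], with the parametric gain $2h$ in place of their reservoir gain. They obtained it by expanding factorized kinetic equations. Result 2 proves it, with an error bound, for the quantum steady state under a coherent pump. Correlations can therefore neither shift the threshold nor change the leading occupations.

It does not follow that the occupations have sharp values. For $h>h_c$, let $\mu_\varepsilon$ be the joint distribution of the commuting observables $x=\varepsilon S_+$ and $y=\varepsilon n_0$. Set $x_*=\kappa_0/a_{0p}$ and $y_*=(2h-\kappa_p)/a_{0p}$. The shell and the condensate act as prey and predator in the Lotka-Volterra flow

$$
(\dot x,\dot y)=v(x,y)=a_{0p}\big(x(y_*-y),\ y(x-x_*)\big).\tag{12}
$$

Its closed orbits surround the center $(x_*,y_*)$ and fill the rest of the open quadrant.

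**Result 3.** *Let $h>h_c$. Every limit point $\mu$ of $\mu_\varepsilon$ is invariant under the flow (12). It gives zero weight to the center and to each individual closed orbit. Moreover,*

$$
\liminf_{\varepsilon\to0}g^{(2)}(0)>1,\qquad g^{(2)}(0)=\frac{\langle n_0(n_0-1)\rangle}{\langle n_0\rangle^2}.\tag{13}
$$

*If $m\ge2$, then $\mu$ is carried by the open quadrant, so it is a continuous mixture of closed orbits.*

Noise is known to spread classical populations over neutral Lotka-Volterra cycles [17]. Here the spreading occurs in a quantum steady state, and it keeps the fluctuations of the condensate comparable to its mean however large the mean becomes. On each closed orbit, the time averages of $x$, $y$ and $xy$ are $x_*$, $y_*$ and $x_*y_*$. This explains how a factorized theory can give the correct means for a state that is far from its fixed point.

A different behavior emerges for strong pumping, with all rates fixed and no assumption that scattering is weak.

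**Result 4.** *Define*

$$
\sigma=\coth\frac{\beta(\omega_p-\omega_0)}2,\qquad t_*=2\sqrt{1+\frac{m(\Lambda_{0p}+\Lambda_{p0})}{\kappa_0}} .\tag{14}
$$

*As $h\to\infty$, along any family of steady states,*

$$
\left\langle\left|\frac{n_0}{h}-\frac{t_*}{A_{0p}}\right|\right\rangle\to0,\qquad\langle n_j\rangle\to\frac1{e^{\beta(\omega_j-\omega_0)}-1}\ \ (j\ne0),\qquad\langle S_\pm\rangle\to\frac{m\sigma t_*}{2(t_*\mp2)}.\tag{15}
$$

The unpumped modes thus acquire Bose-Einstein mean occupations, with the chemical potential at the bottom of the band. The condensate grows as the square root of the pump power $h^2$, whereas the single-boson source of Ref. [3] gives growth linear in the power. The shell does not thermalize. If every pair were separable, the criterion of Duan *et al.* [18] would give $\langle S_-\rangle\ge m/2$. Hence, when $\sigma<1+2/t_*$, at least one pair is entangled at sufficiently strong pumping.

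These results settle, within the model (2), how far correlations can affect condensation under longitudinal pumping. They cannot prevent it, and in the macroscopic limit they leave the threshold and the leading occupations unchanged. What a description by mean occupations misses is the macroscopic spread of the condensate number.

Several questions remain. We have not proved that the steady state is unique, although our statements hold for every steady state. We have not computed the weights of the orbits in $\mu$, and for a single pair we have not excluded additional weight at $x=y=0$. For a gapless band in the thermodynamic limit, Eq. (7) locates the condensate in an energy window and not in a single mode. Detuning within the shell and four-magnon scattering would both be needed for a comparison with magnetic films.

---

# Supplemental Material

## I. Action of the Lindbladian on Observables

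In a steady state, $(N+1)^r\rho(N+1)^r$ is trace class for every $r$. This justifies cyclic permutations under the trace, and gives

$$
\langle\mathcal L^\dagger F\rangle=0\tag{S1}
$$

for every self-adjoint $F$ with $\pm F$ bounded by a polynomial in $N$. Here $\mathcal L^\dagger F$ is read as a quadratic form on vectors with finite moments of $N$.

### A. Observables of one level

For the shell we use the basis defined by $c_{\pm r}=(c_{p,2r-1}\pm\mathrm ic_{p,2r})/\sqrt2$. The dissipators are unchanged by this unitary mixing, because the rates are equal within the shell. With $c_{p\nu}=(X_\nu+\mathrm iY_\nu)/\sqrt2$, the pump term of Eq. (1) becomes

$$
\frac{\mathrm ih}2\sum_\nu\left(c_{p\nu}^{\dagger2}-c_{p\nu}^2\right)=\frac h2\sum_\nu(X_\nu Y_\nu+Y_\nu X_\nu).
$$

Let $F$ act on level $k$ only, and let $l\neq k$. Then

$$
\mathcal D^\dagger[c_{k\nu}^\dagger c_{l\nu'}]F=c_{l\nu'}^\dagger c_{l\nu'}\,\mathcal D^\dagger[c_{k\nu}^\dagger]F,\qquad \mathcal D^\dagger[c_{l\nu'}^\dagger c_{k\nu}]F=c_{l\nu'}c_{l\nu'}^\dagger\,\mathcal D^\dagger[c_{k\nu}]F .
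$$

Summing over jumps shows that $\mathcal L^\dagger F$ equals

$$
\mathcal L_k^\dagger F\equiv\mathrm i[H,F]+\sum_\nu\left(B_k\mathcal D^\dagger[c_{k\nu}^\dagger]+D_k\mathcal D^\dagger[c_{k\nu}]\right)F.\tag{S2}
$$

The rates $B_k$ and $D_k$ commute with all operators of level $k$, since $\Lambda_{kk}=0$. For an unpumped level,

$$
\mathcal L^\dagger f(n_j)=B_j(n_j+1)[f(n_j+1)-f(n_j)]+D_jn_j[f(n_j-1)-f(n_j)].\tag{S3}
$$

For one mode with $c=(X+\partial_X)/\sqrt2$, direct calculation gives

$$
\mathcal D^\dagger[c]f(X)=-\tfrac12Xf'+\tfrac14f'',\qquad\mathcal D^\dagger[c^\dagger]f(X)=\tfrac12Xf'+\tfrac14f''.
$$

Hence, for smooth $f$ on $\mathbb R^{2m}$,

$$
\mathcal L^\dagger f(X)=\left(h-\tfrac12\Gamma_p\right)X\cdot\nabla f+\tfrac14\Omega_p\Delta f.\tag{S4}
$$

The same formula holds for $f(Y)$ with $h\to-h$. For radial functions it reads

$$
\mathcal L^\dagger f(S_\pm)=(\pm2h-\Gamma_p)S_\pm f'+\tfrac12\Omega_p(mf'+S_\pm f'').\tag{S5}
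$$

Scattering conserves $N$, so Eq. (S1) with $F=N$ gives the number balance

$$
\sum_k\kappa_k\langle n_k\rangle=\sum_kd_kb_k+2h\langle S_+-S_-\rangle.\tag{S6}
$$

### B. Observables that also depend on the condensate

Let $F=F(n_0)$, where each $F(n)$ acts on one level $k\ne0$. Define

$$
G^+=(n_0+1)[F(n_0+1)-F(n_0)],\qquad G^-=n_0[F(n_0-1)-F(n_0)].
$$

The jumps $c_0^\dagger c_{l\nu}$ and $c_{l\nu}^\dagger c_0$ contribute, respectively,

$$
(n_0+1)\mathcal D^\dagger[c_{l\nu}]F+c_{l\nu}^\dagger G^+c_{l\nu},\qquad n_0\mathcal D^\dagger[c_{l\nu}^\dagger]F+c_{l\nu}G^-c_{l\nu}^\dagger .
$$

Therefore

$$
\mathcal L^\dagger F=\mathcal L_k^\dagger F+b_0G^++(b_0+\kappa_0)G^-+\sum_{l\ne0}\sum_\nu\left(\Lambda_{0l}c_{l\nu}^\dagger G^+c_{l\nu}+\Lambda_{l0}c_{l\nu}G^-c_{l\nu}^\dagger\right),\tag{S7}
$$

where $n_0$ is a parameter in $\mathcal L_k^\dagger$. If $G$ is a function of $X$, the relation $[G,Y_\nu]=\mathrm i\partial_\nu G$ gives

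$$
\begin{aligned}
\sum_\nu c_{p\nu}^\dagger Gc_{p\nu}&=(S_+-m)G-\tfrac12X\cdot\nabla G+\tfrac12\sum_\nu Y_\nu GY_\nu,\\
\sum_\nu c_{p\nu}Gc_{p\nu}^\dagger&=(S_++m)G+\tfrac12X\cdot\nabla G+\tfrac12\sum_\nu Y_\nu GY_\nu .
\end{aligned}\tag{S8}
$$

In each line, the expectation of the last term is at most $\|G\|_\infty\langle S_-\rangle$ in modulus.

## II. Derivation of the Clamping Inequalities

This section proves Result 1.

### A. Existence of a steady state

We use a Foster-Lyapunov argument [19] with a number cutoff. Fix $\eta\in(0,1]$ with $2h\eta\le A_{0p}$. For $0<\alpha\le1$, put $\theta=\eta\alpha$ and

$$
F=e^{\theta N}g(n_0),\qquad g(n)=\prod_{r=1}^n\frac r{r+\alpha}\ge\frac1{n+1}.
$$

We bound each contribution to $F^{-1/2}(\mathcal L^\dagger F)F^{-1/2}$ from above.

- The pump changes $N$ by $\pm2$. It contributes $2h\sinh\theta\,(S_+-S_-)\le2h\sinh\theta\,(n_p+m)$.
- Creation in level $k$ contributes at most $b_k(n_k+d_k)(e^\theta-1)$.
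- Loss from level $k$ contributes at most $(b_k+\kappa_k)[n_k(e^{-\theta}-1)+\alpha\delta_{k0}]$.
- Scattering $l\to0$ contributes $-\alpha\Lambda_{0l}n_l(n_0+1)/(n_0+1+\alpha)\le-\alpha\Lambda_{0l}n_l/(1+\alpha)$.
- Scattering $0\to l$ contributes at most $\alpha\Lambda_{l0}(n_l+d_l)$.

All other terms vanish. With $C$ independent of $\alpha$, the sum is at most

$$
-\theta\sum_k\kappa_kn_k+2h\theta n_p-\alpha\sum_lA_{0l}n_l+C\alpha^2N+C .
$$

The second and third terms together are nonpositive, by the choice of $\eta$. For small $\alpha$ we obtain $\mathcal L^\dagger F\le(C-cN)F$ with $c>0$. Since $F$ is bounded on every set $N\le\text{const}$, it follows that

$$
\mathcal L^\dagger F\le C'-F .\tag{S9}
$$

Now compress $H$ and all jump operators to the subspace $N\le N_{\max}$. The commutator with $F$ is simply compressed. The only change in the jumps is that creation is switched off at $N=N_{\max}$, and our upper bound for creation was nonnegative. Thus Eq. (S9) holds with the same $C'$ for every cutoff. In particular, $\langle F\rangle$ stays bounded in time, uniformly in the cutoff.

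Each truncated Lindbladian is finite dimensional and has a steady state, in which $\langle F\rangle\le C'$. Because $F\ge e^{\theta N}/(N+1)$, these states have uniformly bounded $\langle e^{\theta N/2}\rangle$. A subsequence therefore converges in trace norm to a state $\rho$ with the same bound.

Each Fock matrix element of $\mathcal L\rho$ is a finite linear combination of matrix elements of $\rho$. The same combination vanishes for the truncated steady states once the cutoff is large. Hence $\mathcal L\rho=0$.

### B. Inequalities and sum rule

For an unpumped level, take $f(n)=\sum_{r=1}^n1/r$ in Eq. (S3). Then $\mathcal L^\dagger f=B_j-D_j\mathbf 1_{n_j>0}$, so

$$
w_j=\langle\Gamma_j\rangle=\langle D_j\mathbf 1_{n_j=0}\rangle\ge0 .
$$

For the shell, take $f=\ln(|X|^2+\delta)$ with $\delta>0$ in Eq. (S4). In $2m$ dimensions,

$$
\Delta f=\frac{4m}{|X|^2+\delta}-\frac{4|X|^2}{(|X|^2+\delta)^2}\ge\frac{4(m-1)}{|X|^2+\delta}.
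$$

Equation (S1) then gives

$$
\left\langle(\Gamma_p-2h)\frac{|X|^2}{|X|^2+\delta}\right\rangle\ge(m-1)\left\langle\frac{\Omega_p}{|X|^2+\delta}\right\rangle .
$$

All the operators here commute, so these are ordinary integrals. Also, $X=0$ has probability zero, and $\Omega_p\ge\kappa_p$. Let $\delta\to0$, using dominated convergence on the left and monotone convergence on the right. This proves $w_p\ge0$, and for $m\ge2$ it gives the stronger bound

$$
w_p\ge\tfrac12(m-1)\kappa_p\langle S_+^{-1}\rangle .\tag{S10}
$$

Finally, antisymmetry of $A$ gives

$$
\sum_kw_k\langle n_k\rangle=\sum_k\kappa_k\langle n_k\rangle+\sum_{k,l}d_l\Lambda_{lk}\langle n_k\rangle-2h\langle n_p\rangle .
$$

Inserting Eq. (S6) and $S_+-S_-=n_p+m-2S_-$ yields Eq. (6).

## III. Derivation of the Condensation Threshold

This section proves Result 2. Put $z^\varepsilon=\varepsilon\langle n\rangle$, and note that $\gamma_k=\kappa_k+O(\varepsilon)$.

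The inequality $w_0\ge0$ gives $z_l^\varepsilon\le\gamma_0/a_{0l}$ for $l\ne0$. Equation (S6), with $S_+-S_-\le n_p+m$, then bounds $z_0^\varepsilon$. Consequently $\langle B_k\rangle=O(1)$. Every term on the left of Eq. (6) is nonnegative, so for fixed $h>0$,

$$
w\cdot z^\varepsilon=O(\varepsilon),\qquad\langle S_-\rangle=O(1).\tag{S11}
$$

The first estimate also holds at $h=0$. Since $w=q-az^\varepsilon+O(\varepsilon)$ and $z^\varepsilon\cdot az^\varepsilon=0$, we obtain

$$
z^\varepsilon\ge0,\qquad q-az^\varepsilon\ge-C\varepsilon,\qquad q\cdot z^\varepsilon\le C\varepsilon .
$$

Every limit point of $z^\varepsilon$ therefore belongs to $\mathcal Z$, which is nonempty.

Hoffman's bound [20] states that for a nonempty polyhedron $\{z:Qz\le u\}$, the distance from any $z$ to the polyhedron is at most $C_Q\|(Qz-u)_+\|$. It gives $\operatorname{dist}(z^\varepsilon,\mathcal Z)=O(\varepsilon)$. It remains to describe $\mathcal Z$.

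If $2h<\kappa_p$, every $q_k$ is positive, so $\mathcal Z=\{0\}$.

If $2h>\kappa_p$, let $z^*$ have components $z_0^*=y_*$ and $z_p^*=x_*$, with all others zero. Then $u^*=q-az^*$ satisfies

$$
u_0^*=u_p^*=0,\qquad u_j^*=\kappa_j+\frac{a_{0j}(2h-\kappa_p)-a_{jp}\kappa_0}{a_{0p}}\quad(j\ne0),
$$

and $q\cdot z^*=u^*\cdot z^*=0$.

For $h>h_c$, all the $u_j^*$ with $j\ne0$ are positive. Take any $z\in\mathcal Z$ and put $u=q-az$. Antisymmetry gives

$$
z\cdot u^*+z^*\cdot u=q\cdot z+q\cdot z^*\le0 .
$$

Every term on the left is nonnegative. Hence $z_j=0$ for $j\ne0$, and $u_0=u_p=0$, which forces $z=z^*$. This proves Eq. (11). It also gives

$$
w_p=O(\varepsilon).\tag{S12}
$$

For $\kappa_p<2h<2h_c$, some $u_j^*$ is negative, so $z^*\notin\mathcal Z$. Suppose that some $z\in\mathcal Z$ were supported on $\{0,p\}$. Since $z\cdot u=q\cdot z\le0$, we have $z_ku_k=0$ for all $k$. The condition $u_p\ge0$ gives $z_0>0$, so $u_0=0$ and $z_p=x_*>0$. Then $u_p=0$ and $z=z^*$, a contradiction. Thus $\sum_{j\ne0}z_j>0$ at every limit point of the bounded family $z^\varepsilon$, which proves the remaining case.

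## IV. Fluctuations in the Macroscopic Limit

This section proves Result 3. Let $h>h_c$, and write $N'=\sum_{j\ne0}n_j$ and $\bar\lambda=\lambda_{0p}+\lambda_{p0}$. By Eqs. (11) and (S11), the means of $x$, $y$, $N'$ and $S_-$ are bounded. In particular, the measures $\mu_\varepsilon$ are tight.

### A. Expansion of the stationarity condition

Take $F=f(x,y)$ with $f\in C_c^\infty(\mathbb R^2)$. Taylor's formula gives

$$
G^+=yf_y+\varepsilon\left(f_y+\tfrac12yf_{yy}\right)+O_f(\varepsilon^2),\qquad G^-=-yf_y+\tfrac12\varepsilon yf_{yy}+O_f(\varepsilon^2).
$$

These expansions are uniform, may be differentiated in $x$, and involve only functions supported in a fixed bounded set.

We write $\simeq$ for equality of expectations up to $C\varepsilon\|\nabla f\|_\infty+O_f(\varepsilon^2)$. The constant $C$ depends on $f$ only through a bound on its support.

Equation (S7) has four groups of terms. For the first, we use Eq. (S5) together with

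$$
\Gamma_p=\kappa_p+a_{0p}y+O(\varepsilon)(1+N'),\qquad\Omega_p=2b_p+\kappa_p+\bar\lambda y+O(\varepsilon)(1+N').
$$

This gives

$$
\mathcal L_p^\dagger F\simeq a_{0p}x(y_*-y)f_x+\tfrac12\varepsilon x(2b_p+\kappa_p+\bar\lambda y)f_{xx}.
$$

The linear dissipation of the condensate gives

$$
b_0G^++(b_0+\kappa_0)G^-\simeq-\kappa_0yf_y+\tfrac12\varepsilon y(2b_0+\kappa_0)f_{yy}.
$$

For the terms with $l=p$, use Eq. (S8), with $S_+=x/\varepsilon$, $\frac12X\cdot\nabla=x\partial_x$ and $\langle S_-\rangle=O(1)$. They give

$$
\lambda_{0p}(xG^+-\varepsilon x\partial_xG^+)+\lambda_{p0}(xG^-+\varepsilon x\partial_xG^-)\simeq a_{0p}xyf_y+\tfrac12\varepsilon\bar\lambda xy(f_{yy}-2f_{xy}).
$$

The terms with unpumped $l$ have expectation at most $C\varepsilon\|G^\pm\|_\infty(1+\langle N'\rangle)$, so they are $\simeq0$.

Adding the four groups and using Eq. (S1), we obtain

$$
\left|\int\left(v\cdot\nabla f+\frac\varepsilon2\operatorname{tr}(M\nabla^2f)\right)d\mu_\varepsilon\right|\le C\varepsilon\|\nabla f\|_\infty+O_f(\varepsilon^2),\tag{S13}
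$$

where

$$
M=\begin{pmatrix}x(2b_p+\kappa_p+\bar\lambda y)&-\bar\lambda xy\\-\bar\lambda xy&y(2b_0+\kappa_0+\bar\lambda x)\end{pmatrix}.
$$

This matrix is positive definite for $x,y>0$.

### B. Properties of the limit

Let $\mu$ be a limit point. At leading order, Eq. (S13) gives

$$
\int v\cdot\nabla f\,d\mu=0 .\tag{S14}
$$

The flow (12) is smooth and complete on the closed quadrant, so $\mu$ is invariant.

The flow conserves

$$
I=x-x_*-x_*\ln\frac x{x_*}+y-y_*-y_*\ln\frac y{y_*}.
$$

This function has a nondegenerate minimum $I=0$ at the center, and its other level sets are the closed orbits. If $f$ is a compactly supported function of $I$, then $v\cdot\nabla f=0$ identically. Dividing Eq. (S13) by $\varepsilon$ and passing to the limit gives

$$
\left|\int\operatorname{tr}(M\nabla^2f)\,d\mu\right|\le2C\|\nabla f\|_\infty .\tag{S15}
$$

First choose $f=\delta^2\chi(I/\delta^2)$, with $\chi\in C_c^\infty(\mathbb R)$ and $\chi'(0)=1$. On its support $|\nabla I|=O(\delta)$. Hence $\|\nabla f\|_\infty=O(\delta)$, and $\nabla^2f$ is bounded uniformly in $\delta$. As $\delta\to0$, the Hessian tends to zero at every point except the center, where it equals $\nabla^2I$. Since $\operatorname{tr}(M\nabla^2I)>0$ there, dominated convergence in Eq. (S15) shows that the center has zero weight.

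Next choose $f=\delta^2\chi((I-I_0)/\delta)$, with $I_0>0$ and $\chi''(0)=1$. The same argument gives

$$
\int_{I=I_0}\nabla I\cdot M\nabla I\,d\mu=0 .
$$

The integrand is positive, so each closed orbit has zero weight.

To prove Eq. (13), suppose that $\varepsilon^2\operatorname{Var}(n_0)\to0$ along a sequence. By Eq. (11), a limit point $\mu$ of that sequence is supported on the line $y=y_*$. In Eq. (S14), take $f=(y-y_*)\psi(x)$ near this line, with $\psi\in C_c^\infty(\mathbb R)$. Then $\int(x-x_*)\psi(x)\,d\mu=0$ for every $\psi$, so all the weight is at the center. This is a contradiction, and therefore $\liminf\varepsilon^2\operatorname{Var}(n_0)>0$. Equation (13) now follows from

$$
g^{(2)}(0)=1+\frac{\operatorname{Var}(n_0)}{\langle n_0\rangle^2}-\frac1{\langle n_0\rangle}.
$$

Finally, let $m\ge2$. Equations (S10) and (S12) show that $\int x^{-1}d\mu_\varepsilon$ is bounded, so $\mu$ gives no weight to $x=0$. On the half-line $y=0$, $x>0$, the flow carries every point to infinity, so an invariant probability measure gives it no weight either. This completes the proof.

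## V. Derivation of the Strong-Pump Law

This section proves Result 4. Write

$$
A=A_{0p},\qquad K=\frac{\kappa_0}A,\qquad t=\frac{An_0}h,\qquad n_j^{\rm BE}=\frac{\Lambda_{j0}}{A_{0j}}.
$$

Detailed balance gives $n_j^{\rm BE}=1/(e^{\beta(\omega_j-\omega_0)}-1)$ and $\sigma=(\Lambda_{0p}+\Lambda_{p0})/A$.

By Eq. (7), $\langle N-n_0\rangle$ is bounded as $h\to\infty$, and hence so are $\langle S_\pm\rangle$. By Eq. (S6), $\langle t\rangle$ is bounded too. Pass to a subsequence along which the joint laws of $(t,S_+)$, $(t,S_-)$ and each $(t,n_j)$ converge, and along which all the means converge. Denote the limits of the means by bars, expectations in the limit laws by $\mathbb E$, and the limit law of $t$ by $\pi$.

### A. Occupations at a given condensate number

In Eq. (S7) take $F=\chi(t)\Theta$, where $\chi\in C_c^\infty(\mathbb R)$ and $\Theta$ is a bounded observable of one level $k\ne0$. Then $\|G^\pm\|$ is bounded uniformly in $h\ge1$. All terms containing $G^\pm$ therefore have bounded expectation, and

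$$
h^{-1}\langle\chi(t)\mathcal L_k^\dagger\Theta\rangle\to0 .\tag{S16}
$$

Choose $\Theta=e^{-uS_\pm}$ with $u>0$. We have $\Gamma_p/h=t$ and $\Omega_p/h=\sigma t$, up to errors of order $(1+N-n_0)/h$. Equations (S5) and (S16) give

$$
\mathbb E\left[\chi(t)e^{-uS_\pm}\left((t\mp2)S_\pm-\tfrac12m\sigma t+\tfrac12u\sigma tS_\pm\right)\right]=0 .
$$

Since $\mathbb E S_\pm<\infty$ by Fatou's lemma, we may let $u\to0$. This yields, for $\pi$-almost every $t$,

$$
(t\mp2)\,\mathbb E[S_\pm|t]=\tfrac12m\sigma t .\tag{S17}
$$

With the upper sign, this is impossible for $0<t\le2$. At $t=0$ it would force $S_+=0$, which we now exclude.

The inequality $\sup|\psi|^2\le\|\psi\|\,\|\psi'\|$ holds for vector-valued wave functions of one variable. With the Cauchy-Schwarz inequality it bounds the probability density of $X_1$ by $\langle Y_1^2\rangle^{1/2}$, also in mixed states. This bound is uniform in $h$, so the limit law of $S_+$ has no atom at zero.

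Hence $\pi$ is carried by $t>2$, and

$$
\mathbb E[S_\pm|t]=s_\pm(t)\equiv\frac{m\sigma t}{2(t\mp2)} .
$$

Now choose $\Theta=e^{-un_j}$ and use Eq. (S3). We have $B_j/h=\Lambda_{j0}t/A$ and $D_j/h=\Lambda_{0j}t/A$, up to the same errors. Pass to the limit in Eq. (S16), divide by $u$, and let $u\to0$. The result is

$$
\mathbb E\big[\chi(t)\,t\,\big(\Lambda_{0j}n_j-\Lambda_{j0}(n_j+1)\big)\big]=0,
$$

so $\mathbb E[n_j|t]=n_j^{\rm BE}$. Fatou's lemma now gives

$$
\bar t\ge\int t\,d\pi,\qquad\bar S_\pm\ge\int s_\pm\,d\pi,\qquad\bar n_j\ge n_j^{\rm BE}.\tag{S18}
$$

### B. Determination of the condensate number

Put $U=\bar S_++\bar S_--m\sigma$. In the limit, the inequality $w_0\ge0$ and the balance (S6) become

$$
U+\sum_{j\ne0}\frac{A_{0j}}A\left(\bar n_j-n_j^{\rm BE}\right)\le K,\qquad K\bar t+4\bar S_-=2U+2m\sigma .\tag{S19}
$$

By Eqs. (S18) and (S19),

$$
\int J\,d\pi\le U\le K,\qquad J(t)\equiv s_++s_--m\sigma=\frac{4m\sigma}{t^2-4}.
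$$

The value $t_*$ of Eq. (14) is the solution of $J(t_*)=K$.

Consider $\Phi(t)=Kt+4s_-(t)+\xi J(t)$ on $t>2$. Its derivative is

$$
\Phi'(t)=\frac{8m\sigma t}{(t^2-4)^2}\,[\zeta(t)-\xi],\qquad\zeta(t)=\frac{(t-2)^2}{8m\sigma t}\left[K(t+2)^2+4m\sigma\right].
$$

The function $\zeta$ is positive and strictly increasing. Choosing $\xi=\zeta(t_*)$ therefore makes $t_*$ the unique minimum of $\Phi$. The identity $2(s_+-s_-)=tJ$ gives $\Phi(t_*)=(2+\xi)K+2m\sigma$. Combining these facts,

$$
\Phi(t_*)\le\int\Phi\,d\pi\le K\bar t+4\bar S_-+\xi U=(2+\xi)U+2m\sigma\le\Phi(t_*).
$$

Every inequality in this chain is thus an equality. It follows that $\pi$ is concentrated at $t_*$, and that $\bar t=t_*$, $\bar S_-=s_-(t_*)$ and $U=K$. The last two relations give $\bar S_+=s_+(t_*)$, and Eqs. (S18) and (S19) then force $\bar n_j=n_j^{\rm BE}$.

The nonnegative variable $t$ converges in law to $t_*$ and its mean converges to $t_*$, so $\langle|t-t_*|\rangle\to0$. These limits do not depend on the subsequence, which proves Eq. (15).
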